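\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pv}{\mathbf{v}}
\newcommand{\Lloc}{\mathbf{L^1_{loc}}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\sign}{sign}

\title{\bf The Vanishing Viscosity Limit for Resonant Systems\\ of Conservation Laws with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that viscous approximations converge, for data of arbitrary size, for two basic families of resonant systems in one space dimension: triangular systems and models of polymer flooding. Viscosity acts in every equation, the characteristic speeds may coincide, and the whole family converges to a weak solution. For $2\times2$ triangular systems the data are only bounded and no convexity is assumed. The limits form a semigroup which depends continuously on both components of the data. For polymer flooding we treat an arbitrary fractional flow without adsorption, and the classical model with concave adsorption, dry regions included. The resonant component converges weakly in general, and strongly under the usual hypotheses of compensated compactness. The proofs use maximum principles for the integrated equations and need no bound on the total variation of this component.
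\end{abstract}

\section{Introduction}

This paper studies the limit $\e\to0$ in the Cauchy problem for the triangular system
\begin{equation}\label{T}
u_t+f(v,u)_x=\e u_{xx},\qquad v_t+g(v)_x=\kappa\e v_{xx},
\end{equation}
where $\kappa>0$ is fixed, and for the polymer flooding system
\begin{equation}\label{P}
s_t+F(s,c)_x=\e s_{xx},\qquad
\bigl(sc+m(c)\bigr)_t+\bigl(cF(s,c)\bigr)_x=\e\bigl(sc+m(c)\bigr)_{xx}.
\end{equation}
Here $s$ is the water saturation, $c$ the polymer concentration, $F$ the fractional flow and $m$ the adsorption. For $\e=0$ both systems are resonant: the characteristic speeds can coincide, and the total variation of $u$ or $s$ can blow up. Our goal is to show that the viscous solutions nevertheless have a limit.

All given functions are smooth, and we use the following hypotheses.
\begin{itemize}
\item[\textbf{f)}] The flux $f$ is defined on $K\times I$, where $K\subset\R^d$ is a compact box and $I=[\underline u,\overline u]$. The functions $f(\cdot,\underline u)$ and $f(\cdot,\overline u)$ are constant.
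\item[\textbf{g)}] $d=1$, and every level set of $g'$ has measure zero.
\item[\textbf{p0)}] $m=0$, $c\in[0,1]^d$, and $s\in[s_0,s_1]$ with $s_0>0$. The functions $F(s_0,\cdot)$ and $F(s_1,\cdot)$ are constant.
\item[\textbf{p1)}] $s,c\in[0,1]$, $m'>0$, $m''<0$, and for some constant $L$
\[
F(0,c)=0,\qquad F(1,c)=1,\qquad F_s\ge0,\qquad -LF\le F_c\le0 .
\]
\end{itemize}
Hypothesis \textbf{g)} holds for every analytic flux which is not affine. In \textbf{p0)}, $s_0$ is the irreducible water saturation. Gravity and several polymers are allowed, and a linear adsorption $m(c)=\alpha c$ is included by shifting $s$. Hypothesis \textbf{p1)} holds for the Langmuir isotherm together with $F=s^2/(s^2+\mu(c)(1-s)^2)$, where $\mu>0$ and $\mu'\ge0$.

\medskip

For strictly hyperbolic systems and data of small variation, the vanishing viscosity limit was constructed by Bianchini and Bressan \cite{BB}. Much less is known under resonance. For the polymer model, Temple \cite{Temple} constructed solutions with the Glimm scheme, and Johansen and Winther \cite{JW} solved the Riemann problem with adsorption. Uniqueness in particular classes of inviscid solutions was proved in \cite{KR,RM,TW}. Viscous traveling waves were analyzed in \cite{GS18,Shen}, where the admissible jumps were found to depend on the ratio of the regularization parameters. Compensated compactness yields convergent \emph{subsequences} of viscous solutions \cite{CKMR,Lu}, but does not compare their limits.

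Guerra and Shen \cite{GS} proved that the limit is unique for a scalar law whose flux jumps at one point. Bressan, Guerra and Shen \cite{BGS} extended this to regulated coefficients, with triangular systems as their main motivation. Their result applies to \eqref{T} with $\kappa=0$, provided that $v$ is a regulated function of $(t,x)$. They show that this holds when $g$ has at most one inflection point, and that it can fail otherwise.

We prove that the whole family of viscous solutions converges to a weak solution in three cases:
\begin{itemize}
\item for \eqref{T} under \textbf{f)} and \textbf{g)}, with arbitrary measurable data (Theorem~\ref{th:T});
\item for \eqref{P} under \textbf{p0)}, with $\bar s$ measurable and $\bar c$ regulated (Theorem~\ref{th:P0});
\item for \eqref{P} under \textbf{p1)}, with $\bar s$ measurable and $\bar c\in\BV$ (Theorem~\ref{th:P1}).
\end{itemize}
As far as we know, uniqueness of the limit was open in all three. Compared with \cite{BGS,GS} there are three main differences.
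\begin{itemize}
\item Every equation carries viscosity. A shock of $v$ then has an inner structure on the scale at which $u$ diffuses, and this changes the limit (Example~\ref{ex}).
\item The flux $g$ may have infinitely many inflection points, and $v$ need not be regulated or of bounded variation. The limit depends continuously on $\bar v$ as well as on $\bar u$.
\item In \eqref{P} the coupling goes both ways, so the coefficient in the first equation is not known in advance.
\end{itemize}

As in \cite{BGS}, we work with integrated equations. The comparison at a single interface borrows from the theory of Hamilton--Jacobi equations on junctions. We use the piecewise linear test functions of \cite{IM}, the analysis of slopes of \cite{LS}, and the simultaneous blow-up of two solutions, as in \cite{FIM}. Classifying stationary jumps is in the spirit of the germs of \cite{AKR}. The main new ingredients are a dichotomy for jumps across an arbitrary chain of profiles (Lemma~\ref{l:dich}) and two maximum principles (Lemmas~\ref{l:spike} and~\ref{l:flux}). The latter describe $v^\e$ \emph{uniformly} near every point, for almost every time. For local descriptions of $v^\e$ near singularities of piecewise Lipschitz solutions, see \cite{BCS}.

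Section~\ref{s:rev} collects known facts. Section~\ref{s:junction} treats a single layer, and Section~\ref{s:crit} derives a general convergence criterion. Triangular systems are studied in Section~\ref{s:T} and polymer flooding in Section~\ref{s:P}. Section~\ref{s:ex} contains an example, an application to adapted entropies, and the questions left open.

\section{Review on potentials, viscosity solutions and entropy solutions}\label{s:rev}

Under our hypotheses the state space is a convex polytope in the conserved variables, and on each face the normal component of the flux is constant. It is therefore invariant. For measurable data with values in it, \eqref{T} and \eqref{P} have global solutions, which are smooth for $t>0$. Initial data are denoted by a bar, and $C$ denotes constants independent of $\e$.

Assume \textbf{f)}, and let $a:I\to\,]0,\infty[$ be smooth. Given a coefficient $v^\e$ with values in $K$, let $u^\e$ be a solution with values in $I$ of
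\begin{equation}\label{CL}
u_t+f(v^\e,u)_x=\e\bigl(a(u)u_x\bigr)_x .
\end{equation}
Its \emph{potential} $U^\e$ is defined by $U^\e_x=u^\e$, $U^\e(0,0)=0$ and
\begin{equation}\label{HJ}
U_t+f(v^\e,U_x)=\e\,a(U_x)U_{xx}.
\end{equation}
We call $f$ \emph{nowhere affine} if none of the functions $f(v,\cdot)$ is affine on an interval. The same term is used for the functions $F(\cdot,c)$.

\begin{lemma}\label{l:comp}
\emph{(i)} As $\e\to0$, the potentials are precompact for locally uniform convergence on $[0,\infty[\times\R$, and their limits are Lipschitz continuous.

\emph{(ii)} If $f$ is nowhere affine, $v^\e$ converges a.e., and $v^\e_x$ is bounded in $\Lloc(]0,\infty[\times\R)$, then $u^\e$ is precompact in $\Lloc$.
\end{lemma}

\begin{proof}
Mollifying \eqref{HJ} in $x$ at scale $\sqrt{\e h}$ gives $|U^\e(t+h,x)-U^\e(t,x)|\le C(h+\sqrt{\e h})$. This proves (i). Part (ii) is the usual argument, see \cite{BGS,CKMR}. If $q_u=\eta'f_u$, then
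\[
\eta(u)_t+q(v^\e,u)_x=\e(a\eta'u_x)_x-\e a\eta''u_x^2+(q_v-\eta'f_v)\cdot v^\e_x .
\]
The choice $\eta=u^2$ bounds $\e u_x^2$ in $\Lloc$. By Murat's lemma all entropy productions are then locally compact in $\mathbf H^{-1}$. Tartar's reduction of the Young measure \cite{Daf} applies at a.e.\ point, with $v$ frozen.
\end{proof}

Locally uniform convergence of $U^\e$ implies weak$^*$ convergence of $u^\e(t)$ for every $t$. The next lemma is the standard outcome of the doubling of variables \cite{CIL}.

\begin{lemma}\label{l:doubling}
Let $H_1$ be lower and $H_2$ upper semicontinuous. Let $W_1$ be a viscosity subsolution of $W_t+H_1(x,W,W_x)=0$, and $W_2$ a supersolution of the same equation with $H_2$. Assume that both are Lipschitz, with $x$-derivatives in $I$. If $\phi\in\mathbf C^1$ and $W_1-W_2-\phi$ has a local maximum, then at that point
\[
\phi_t+H_1(x,W_1,p_1)-H_2(x,W_2,p_2)\le0\qquad\text{for some }p_1,p_2\in I\text{ with }p_1-p_2=\phi_x .
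\]
\end{lemma}

We also need the structure theorem of De Lellis, Otto and Westdickenberg.

\begin{theorem}[\cite{DOW}]\label{th:DOW}
Assume \textbf{g)}, and let $v$ be a bounded entropy solution of $v_t+g(v)_x=0$. At $\mathcal H^1$-a.e.\ point $P$ with $t>0$, one of the following holds as $r\to0$.
\begin{itemize}
\item[(a)] The mean oscillation of $v$ on the ball $B_r(P)$ tends to zero.
\item[(b)] The functions $v(P+r\,\cdot)$ converge in $\Lloc(\R^2)$ to a function which is constant on each side of a line through the origin.
\end{itemize}
\end{theorem}

In case (b) the limit is an entropy solution. Hence it is a constant or an admissible shock.

\section{The junction problem for a single layer}\label{s:junction}

In this section and the next we assume \textbf{f)} and fix the function $a$. A shock of a nonconvex law may split into infinitely many traveling waves with the same speed. This motivates the following definition.

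\begin{definition}
A \emph{profile} is a continuous map $\pv:\R\to K$ with limits at $\pm\infty$. An \emph{$\eta$-chain} from $v^-$ to $v^+$ is a finite list of profiles $\pv_1,\dots,\pv_N$ such that
\[
|\pv_1(-\infty)-v^-|\le\eta,\qquad|\pv_{i+1}(-\infty)-\pv_i(+\infty)|\le\eta,\qquad|\pv_N(+\infty)-v^+|\le\eta .
\]
A \emph{layer} $\Lambda$ consists of two states $v^\pm$, a speed $\sigma$, and one $\eta$-chain $\mathcal C_\eta$ from $v^-$ to $v^+$ for every $\eta>0$.
\end{definition}

Fix a layer. We use the variable $y=x-\sigma t$ and set $H(v,u)=f(v,u)-\sigma u$.

A \emph{connection} from $p^-$ to $p^+$ along a chain is a list of $\mathbf C^1$ functions $\omega_1,\dots,\omega_N:\R\to I$ with compactly supported derivatives, such that
\[
\omega_1(-\infty)=p^-,\qquad\omega_{i+1}(-\infty)=\omega_i(+\infty),\qquad\omega_N(+\infty)=p^+ .
\]
Its \emph{flux} is the function $(i,\xi)\mapsto H(\pv_i(\xi),\omega_i(\xi))-a(\omega_i(\xi))\,\omega_i'(\xi)$.

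\begin{definition}
A \emph{pair at level $J$} is a couple $(p^-,p^+)\in I^2$ with $H(v^-,p^-)=H(v^+,p^+)=J$. It is \emph{upper} if for every $\delta>0$ there are $\eta<\delta$ and a connection from $p^-$ to $p^+$ along $\mathcal C_\eta$ with flux everywhere $\ge J-\delta$. It is \emph{lower} if the same holds with flux everywhere $\le J+\delta$.
\end{definition}

\begin{lemma}\label{l:dich}
Every pair is upper or lower.
\end{lemma}

\begin{proof}
Fix $\eta$. Change each profile of $\mathcal C_\eta$ by at most $2\eta$, so that the new profiles $\tilde\pv_i$ are constant near $\pm\infty$ and form a $0$-chain. Starting from $p_0=p^-$, solve successively
\[
a(\omega_i)\,\omega_i'=H(\tilde\pv_i,\omega_i)-J,\qquad\omega_i=p_{i-1}\text{ near }-\infty .
\]
The equation is autonomous for large $\xi$. If $\omega_i$ stays in $I$, it therefore tends to an equilibrium $p_i$, and the next step is possible.

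Suppose that some $\omega_i$ leaves $I$ through $\overline u$. Then the constant $H(\cdot,\overline u)$ exceeds $J$. We continue $\omega_i$ by the value $\overline u$ and take all later functions equal to $\overline u$. We proceed in the same way if $\omega_i$ leaves through $\underline u$, in which case $H(\cdot,\underline u)<J$. With $p_N=\omega_N(+\infty)$, we arrive at one of two cases:
\[
\text{the flux is }\ge J\text{ and }p_N\ge p^+,\qquad\text{or}\qquad\text{the flux is }\le J\text{ and }p_N\le p^+ .
\]

Consider the first case. Since $\omega_i'\to0$ at $+\infty$, we can make each $\omega_i$ equal to its limit for large $\xi$, with an arbitrarily small change of the flux. Further to the right we let $\omega_N$ descend linearly from $p_N$ to $p^+$. If the descent is steep enough, the flux there is $\ge J$. Finally we mollify and restore the original profiles. This gives a connection along $\mathcal C_\eta$ with flux $\ge J-C\eta$.

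The second case gives, symmetrically, a connection with flux $\le J+C\eta$. One of the two cases occurs for a sequence $\eta\to0$.
\end{proof}

Given a pair, write $\ell(y)=p^\pm y$ for $\pm y\ge0$.

\begin{definition}\label{d:sol}
A Lipschitz function $W(t,y)$ on $\R^2$, with $W_y\in I$, is a \emph{subsolution for $\Lambda$} if:
\begin{itemize}
\item[(i)] it is a viscosity subsolution of $W_t+H(v^\pm,W_y)=0$ for $\pm y>0$;
\item[(ii)] for every upper pair at level $J$ and every $\phi\in\mathbf C^1$, if $W-\phi(t)-\ell(y)$ has a local maximum at $(t_0,0)$, then $\phi'(t_0)+J\le0$.
\end{itemize}
Supersolutions are defined with lower pairs, minima and reversed inequalities. A \emph{solution for $\Lambda$} is both a subsolution and a supersolution.
\end{definition}

These notions are preserved by adding constants, by time translations, and by the rescalings $W\mapsto W(r\,\cdot)/r$. They also pass to Lipschitz, locally uniform limits. Indeed, in (ii) one makes the maximum strict by subtracting $(t-t_0)^2+y^2$. If the approximating maximum points have $y\ne0$, then (i) gives the conclusion, because $H(v^\pm,p^\pm)=J$. If they have $y=0$, we need (ii) with the additional term $y^2$. We therefore agree that \emph{in \emph{(ii)} the test function may contain a term $\beta y^2$ with $\beta\ge0$}, and with $\beta\le0$ for supersolutions.

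\begin{theorem}\label{th:junction}
Let $W_1$ be a subsolution and $W_2$ a supersolution for $\Lambda$, and let $\lambda=\max|H_u|$. Then
\[
(W_1-W_2)(0,0)\le\max_{|y|\le\lambda+1}(W_1-W_2)(-1,y).
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} Suppose that the inequality fails. Replace $W_1$ by its sup-convolution and $W_2$ by its inf-convolution in the variable $t$. They are still a subsolution and a supersolution, and the inequality still fails if the parameter is small. Now $W_1$ is semiconvex and $W_2$ is semiconcave in $t$, uniformly in $y$. Put $T=1/(\lambda+1)$ and consider
\[
W_1-W_2-\psi-\frac{\theta}{T-t},\qquad\psi=M\bigl([\,|y|+\lambda t-1]^+\bigr)^2 ,
\]
on $[-1,T[\times\R$. For $M$ large and $\theta>0$ small, the maximum is attained at a point $(t_1,y_1)$ with $t_1>-1$. Since $\psi_t=\lambda|\psi_y|$, Lemma~\ref{l:doubling} excludes $y_1\ne0$. Hence $y_1=0$, and $\psi$ vanishes near this point.

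\step2 By semiconvexity and semiconcavity, both functions $W_j(\cdot,0)$ are differentiable at $t_1$. Call the derivatives $-J_j$. Then $J_2-J_1=\theta(T-t_1)^{-2}>0$.

Blow up both functions at $(t_1,0)$ along a common sequence of radii. The limit of $W_1$ is Lipschitz, convex in $t$, and equal to $-J_1t$ for $y=0$. It therefore has the form $-J_1t+w_1(y)$. Likewise the limit of $W_2$ is $-J_2t+w_2(y)$. These limits are a subsolution and a supersolution, and
\[
w_1\le w_2,\qquad w_1(0)=w_2(0)=0 .
\]

\step3 Let $A_j$ be the closed interval of limit points of $w_j(y)/y$ as $y\to0+$. We claim that $H(v^+,\cdot)\le J_1$ on $A_1$. If $A_1$ is a point, this follows from one more blow-up. Otherwise, take $p$ in the interior of $A_1$. The function $w_1(y)-py$ changes sign infinitely often, so it has a local maximum at some $y>0$. Thus $H(v^+,p)\le J_1$, and the claim follows by continuity. In the same way $H(v^+,\cdot)\ge J_2$ on $A_2$.

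The two intervals are therefore disjoint, and $A_1$ lies to the left of $A_2$. Fix $J\in\,]J_1,J_2[$. Strictly between the intervals there is $p^+$ with $H(v^+,p^+)=J$. The same argument for $y<0$ gives $p^-$. We obtain a pair at level $J$ with $w_1\le\ell\le w_2$ near $y=0$.

If this pair is upper, Definition~\ref{d:sol} gives $J\le J_1$. If it is lower, it gives $J\ge J_2$. Both are false, which contradicts Lemma~\ref{l:dich}.
\end{proof}

\section{A convergence criterion}\label{s:crit}

\begin{definition}\label{d:conc}
Let $\e_n\to0$, and let $v_n$ be defined on sets which exhaust $\R^2$. The sequence $(\e_n,v_n)$ \emph{concentrates on $\Lambda$} if the following holds for all $\eta,R>0$, with $\mathcal C_\eta=(\pv_1,\dots,\pv_N)$. For large $n$ there are curves $y=Y_{n,i}(t)$, $i=1,\dots,N$, such that
\[
Y_{n,i}\to0\text{ in }\mathbf C^1([-R,R]),\qquad\frac{Y_{n,i+1}-Y_{n,i}}{\e_n}\to+\infty\text{ uniformly},
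\]
and
\begin{equation}\label{near}
\Bigl|v_n(t,y)-\pv_i\Bigl(\frac{y-Y_{n,i}(t)}{\e_n}\Bigr)\Bigr|\le2\eta\qquad\text{for }|t|,|y|\le R,
\end{equation}
where $i$ is the index of a point $Y_{n,i}(t)$ nearest to $y$.
\end{definition}

\begin{lemma}\label{l:cons}
Let $(\e_n,v_n)$ concentrate on $\Lambda$, and let $W_n$ be corresponding solutions of \eqref{HJ}. If $W_n\to W$ locally uniformly and $W$ is Lipschitz, then $W$ is a solution for $\Lambda$.
\end{lemma}

\begin{proof}
We check that $W$ is a subsolution, the other half being symmetric. By \eqref{near}, $v_n\to v^\pm$ locally uniformly for $\pm y>0$. Thus (i) is the classical stability of viscosity solutions.

For (ii), take an upper pair at level $J$, and let $W-\phi-\ell-\beta y^2$ have a local maximum at $(t_0,0)$. We may assume that it is strict. Given $\delta>0$, choose $\eta<\delta$ and a connection with flux $\ge J-\delta$. Define
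\[
\ell_n(t,y)=p^-y+\sum_{i=1}^N\int_{-\infty}^y\Bigl[\omega_i\Bigl(\frac{z-Y_{n,i}(t)}{\e_n}\Bigr)-\omega_i(-\infty)\Bigr]dz .
\]
Then $\ell_n\to\ell$ and $\partial_t\ell_n\to0$ uniformly. Hence $W_n-\phi-\ell_n-\beta y^2$ has local maxima at points $(t_n,y_n)\to(t_0,0)$.

Let $i$ be the index of the nearest curve, and evaluate $\omega_i$ and $\pv_i$ at $(y_n-Y_{n,i}(t_n))/\e_n$. The curves are far apart on the scale $\e_n$. Thus, at $(t_n,y_n)$,
\[
\partial_tW_n=\phi'(t_0)+o(1),\qquad\partial_yW_n=\omega_i+o(1),\qquad\e_n\partial_y^2W_n\le\omega_i'+o(1).
\]
The equation and \eqref{near} give
\[
0\ge\phi'(t_0)+H(\pv_i,\omega_i)-a(\omega_i)\omega_i'-C\eta-o(1)\ge\phi'(t_0)+J-\delta-C\delta-o(1).
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

A \emph{field of layers} consists of a set $\mathcal T\subset\,]0,\infty[$ of full measure and a layer $\Lambda(P)$ for each $P\in\mathcal T\times\R$, with uniformly bounded speeds. No regularity with respect to $P$ is required.

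\begin{definition}\label{d:adm}
A Lipschitz function $U$ on $[0,\infty[\times\R$, with $U_x\in I$, is \emph{admissible} if for every $P\in\mathcal T\times\R$ each limit point of $(U(P+r\,\cdot)-U(P))/r$, as $r\to0$, is a solution for $\Lambda(P)$.
\end{definition}

\begin{theorem}\label{th:uniq}
If $U_1,U_2$ are admissible, then $\sup_x(U_1-U_2)(t,x)\le\sup_x(U_1-U_2)(0,x)$ for all $t>0$.
\end{theorem}

\begin{proof}
Assume that the right hand side is finite. For $\alpha>0$ the function
\[
M(t)=\max_x\bigl\{U_1(t,x)-U_2(t,x)-\alpha\sqrt{1+x^2}\bigr\}
\]
is well defined and Lipschitz. Let $t_0\in\mathcal T$ be a point of differentiability, and let $x_0$ attain the maximum. Blow up $U_1$ and $U_2$ at $(t_0,x_0)$ along a common sequence. The limits vanish at the origin and satisfy $W_1-W_2\le M'(t_0)\,t+\alpha|x|$. Theorem~\ref{th:junction} gives $0\le-M'(t_0)+C\alpha$, with $C$ independent of $t_0$. Integrate in time and let $\alpha\to0$.
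\end{proof}

We say that $(\e_n,v_n)$ \emph{generates} a field of layers if the following holds for every $P\in\mathcal T\times\R$ and every sequence $r_j\to0$. There are integers $N_j$ such that, for any choice of $n_j\ge N_j$, the sequence
\begin{equation}\label{resc}
\bigl(\e_{n_j}/r_j,\ v_{n_j}(P+r_j\,\cdot)\bigr)
\end{equation}
concentrates on $\Lambda(P)$.

\begin{theorem}\label{th:crit}
Let $(\e_n,v_n)$ generate a field of layers, and let $\bar u_n\rightharpoonup\bar u$ weakly$^*$. Then the potentials $U_n$ converge locally uniformly to the unique admissible function $U$ with $U(0,x)=\int_0^x\bar u$. At every $P\in\mathcal T\times\R$ where $U$ is differentiable, $U_t+f(v^\pm(P),U_x)=0$.
\end{theorem}

\begin{proof}
Let $U$ be the limit of a subsequence, and let $W$ be a blow-up of $U$ at $P$ along radii $r_j$. If $n_j$ grows fast enough within the subsequence, the rescalings of $U_{n_j}$ also converge to $W$. They solve \eqref{HJ} with the viscosity and coefficient \eqref{resc}. By Lemma~\ref{l:cons}, $U$ is admissible. Lemma~\ref{l:comp} and Theorem~\ref{th:uniq} give convergence of the whole sequence. At a point of differentiability $W$ is affine, which proves the last statement.
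\end{proof}

\section{The vanishing viscosity limit for triangular systems}\label{s:T}

A thin spike of $v^\e$ is invisible in $\mathbf L^1$, yet it can act as a bottleneck for $u^\e$. We first exclude such spikes. The following lemma, which will be used again in Section~\ref{s:P}, is in the spirit of the nodal arguments of \cite{Matano}. It concerns smooth functions $w$ such that, for some constant $\nu>0$,
\begin{equation}\label{M}
w_t=\nu w_{xx}\quad\text{at every point where }w_x=0 .
\end{equation}

\begin{lemma}\label{l:spike}
Let $w$ satisfy \eqref{M} on $\mathcal R=[t_1,t_0]\times[x_0-2r,x_0+2r]$, and let $w(P)>k$ at $P=(t_0,x_0)$. Then there is a point $Q$ on the bottom or on a lateral side of $\mathcal R'=[t_1,t_0]\times[x_0-r,x_0+r]$, with $w(Q)>k$, which has the following property.

Suppose that $E$ satisfies \eqref{M}, that $E_x>0$ on $\{w>k\}$, and that $|E-\bar E|\le\delta<\beta r/2$ on $\mathcal R$ for a Lipschitz function $\bar E$ with $\bar E_x\le-\beta$. Then $|E(P)-E(Q)|\le2\delta$.
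\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of points joined to $P$ by a continuous graph $x=z(t)$ inside $\mathcal R'\cap\{w>k\}$. Let $Q'$ maximize $w-\theta t$ on $\overline{\mathcal O}$. For small $\theta>0$ we have $w(Q')>k$, so all nearby points of $\mathcal R'$ with smaller time belong to $\mathcal O$. If $Q'$ were not on the bottom or on a lateral side, we would have $w_x=0$, $w_{xx}\le0$ and $w_t\ge\theta$ there, contradicting \eqref{M}. Hence $\mathcal O$ contains a point $Q$ of the bottom or of a lateral side. Let $z(t)$ be the corresponding graph.

Consider $M(t)=\max\{E(t,x):z(t)\le x\le x_0+2r\}$. The assumptions on $\bar E$ give
\[
E(t,z(t))\le M(t)\le E(t,z(t))+2\delta,\qquad E(t,x_0+2r)<E(t,z(t)).
\]
Since $E_x>0$ at $z(t)$, the maximum is attained only at interior points. By \eqref{M}, $M$ is nonincreasing, and therefore $E(P)\le E(Q)+2\delta$. In the same way the minimum of $E$ to the left of $z(t)$ is nondecreasing, which gives $E(P)\ge E(Q)-2\delta$.
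\end{proof}

From now on we assume \textbf{g)}. In the next three lemmas, $v_n$ takes values in $K$ and has a potential $V_n$ with
\[
\partial_xV_n=v_n,\qquad\partial_tV_n=w_n\doteq\nu_n\partial_xv_n-g(v_n),\qquad\nu_n=\kappa\e_n\to0 .
\]

\begin{lemma}\label{l:unif}
Let $V_n\to V$ locally uniformly on an open set $\Omega$, with $V_x\le k$ a.e. Then $\limsup v_n(P_n)\le k$ whenever $P_n\to P\in\Omega$. The analogous statement holds for lower bounds.
\end{lemma}

\begin{proof}
Otherwise $v_n(P_n)>k'>k$ along a subsequence. Apply Lemma~\ref{l:spike} to $v_n$ at the level $k'$, on rectangles of fixed small size with top center $P_n$. We may assume that $Q_n\to Q\ne P$. For each $p\in\,]k,k'[$ the function $E=V_n-px+g(p)t$ satisfies the hypotheses, with $\beta=p-k$ and $\delta\to0$. Writing $P-Q=(\Delta t,\Delta x)$, we obtain
\[
V(P)-V(Q)-p\,\Delta x+g(p)\,\Delta t=0\qquad\text{for all }p\in\,]k,k'[ .
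\]
Since $g$ is not affine on this interval, $\Delta t=\Delta x=0$, a contradiction.
\end{proof}

The next lemma shows that the total flux becomes constant even inside a viscous shock. Its proof uses the generator of the hyperbolic scaling.

\begin{lemma}\label{l:flux}
Let $g(v^-)=g(v^+)=0$, and let $V_n$ converge locally uniformly on $\R^2$ to the function equal to $v^\pm x$ for $\pm x\ge0$. Then $w_n\to0$ and $\nu_n\partial_tv_n\to0$ locally uniformly on $\R^2$.
\end{lemma}

\begin{proof}
We drop the index $n$ and set $\mathcal L=\partial_t+g'(v)\partial_x-\nu\partial_x^2$. Then $\mathcal Lv=\mathcal Lw=0$. Interior parabolic estimates at scale $\nu$ show that $w$ is locally bounded. They also show that $\nu|v_t|=\nu|w_x|$ is bounded by $C\sup|w|$, the supremum being taken over a $\nu$-neighborhood. It thus suffices to prove that $w\to0$.

By Lemma~\ref{l:unif}, $v\to v^\pm$ locally uniformly for $\pm x>0$. Since $v$ is bounded,
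\begin{equation}\label{Vxv}
V-xv\to0\qquad\text{locally uniformly on }\R^2 .
\end{equation}
Fix $R$ and define $G=V-xv-(t+2R)w$. We have
\[
\mathcal LV=vg'(v)-g(v),\qquad\mathcal L(xv)=vg'(v)-2\nu v_x,\qquad\mathcal L(v^2)=-2\nu v_x^2 .
\]
Hence $\mathcal LG=\nu v_x$, and
\[
\mathcal L\bigl(\pm G+\sqrt\nu\,v^2\bigr)\le\nu|v_x|-2\nu^{3/2}v_x^2\le\sqrt\nu/8 .
\]

Let $\lambda=\max_K|g'|$ and $R'=(3\lambda+1)R+1$. On $[-2R,R]\times[-R',R']$ we use the barrier $\psi=M([\,|x|+\lambda(t-R)-R]^+)^3$. It vanishes on $[-R,R]^2$ and satisfies $\mathcal L\psi\ge-C\nu$. For a large $M$, independent of $n$, it dominates $|G|$ on the lateral sides. The maximum principle gives
\[
|G|\le\max_{|x|\le R'}|V-xv|(-2R,x)+C\sqrt\nu\qquad\text{on }[-R,R]^2 .
\]
By \eqref{Vxv}, $G\to0$ uniformly on this square. Hence $w\to0$ there.
\end{proof}

We now associate a layer to an admissible shock $(v^-,v^+,\sigma)$. Suppose that $v^-<v^+$, the other case being symmetric. Passing to the moving frame and adding a constant to $g$, we may assume that $\sigma=0$ and $g(v^\pm)=0$. Then $g\ge0$ on $[v^-,v^+]$, and the zeros of $g$ are nowhere dense.

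Given $\eta$, choose components $I_1<\dots<I_N$ of $\{g>0\}\cap\,]v^-,v^+[$ such that the remaining subintervals of $[v^-,v^+]$ have length at most $\eta$. Pick $k_i\in I_i$, and let $\mathcal C_\eta$ consist of the traveling waves
\begin{equation}\label{prof}
\kappa\,\pv_i'=g(\pv_i),\qquad\pv_i(0)=k_i .
\end{equation}

\begin{lemma}\label{l:shock}
If the limit in Lemma~\ref{l:flux} is the potential of an admissible shock, then $(\e_n,v_n)$ concentrates on the layer \eqref{prof}.
\end{lemma}

\begin{proof}
Work on $[-R,R]^2$. For each $t$ we have
\begin{equation}\label{ode}
\kappa\e_n\partial_xv_n=g(v_n)+w_n,\qquad w_n\to0\text{ uniformly}.
\end{equation}
Thus, for large $n$, any fixed level in $I_1\cup\dots\cup I_N$ can only be crossed upward. In particular $v_n(t,\cdot)=k_i$ at exactly one point $Y_{n,i}(t)$. By Lemma~\ref{l:unif}, $Y_{n,i}\to0$ uniformly. By Lemma~\ref{l:flux},
\[
\dot Y_{n,i}=-\frac{\nu_n\partial_tv_n}{g(k_i)+w_n}\to0\qquad\text{uniformly}.
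\]
Continuous dependence in \eqref{ode} gives $v_n(t,Y_{n,i}(t)+\e_n\xi)\to\pv_i(\xi)$, uniformly for $|\xi|\le\Xi$ and any fixed $\Xi$. Since $\pv_i$ never reaches $k_{i+1}$, we get $(Y_{n,i+1}-Y_{n,i})/\e_n\to\infty$.

It remains to check \eqref{near} away from these windows. Take $\Xi$ large. Between two consecutive windows, the rule of upward crossing keeps $v_n$ within $\eta/2$ of the gap between $I_i$ and $I_{i+1}$. Before the first window and after the last one, we use in addition the bound $v^--o(1)\le v_n\le v^++o(1)$ from Lemma~\ref{l:unif}. All gaps have length at most $\eta$, so \eqref{near} follows.
\end{proof}

\begin{theorem}\label{th:T}
Assume \textbf{f)} and \textbf{g)}, and fix $\kappa>0$. Let $(u^\e,v^\e)$ solve \eqref{T}, with measurable data which take values in $I\times K$ and converge weakly$^*$ to $(\bar u,\bar v)$.
\begin{itemize}
\item[(i)] As $\e\to0$, $v^\e\to v$ a.e., and $u^\e(t)\rightharpoonup u(t)$ weakly$^*$ for every $t$. The limit is a weak solution of the inviscid system, and it depends only on $\kappa$ and $(\bar u,\bar v)$. Namely, $v$ is the entropy solution, and $u=U_x$, where $U$ is the unique function with $U(0,x)=\int_0^x\bar u$ which is admissible for the layers of $v$.
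\item[(ii)] The maps $\mathcal S_t(\bar u,\bar v)=(u(t),v(t))$ form a semigroup, and each of them is weakly$^*$ continuous. For fixed $\bar v$, the map $\bar u\mapsto u(t)$ is an $\mathbf L^1$ contraction.
\item[(iii)] Suppose that $f$ is nowhere affine, and that either the data for $v^\e$ are bounded in $\BV$ or $g''$ does not vanish on $K$. Then $u^\e\to u$ in $\Lloc$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $\e_n\to0$. The potentials $V_n$ of $v_n=v^{\e_n}$ converge locally uniformly to the viscosity solution $V$ of $V_t+g(V_x)=0$. Its derivative $v=V_x$ is the entropy solution with datum $\bar v$. The exceptional set in Theorem~\ref{th:DOW} projects onto a null set of times. Let $\mathcal T$ be the complement of this set.

Given $P\in\mathcal T\times\R$ and $r_j\to0$, choose $N_j$ so that, for $n\ge N_j$, we have $\e_n\le r_j^2$ and $|V_n-V|\le r_j^2$ on a fixed neighborhood of $P$. For any $n_j\ge N_j$, the rescalings of $V_{n_j}$ and of $V$ at scale $r_j$ then have the same limits.

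\step2 If the blow-up of $v$ at $P$ is a shock, let $\Lambda(P)$ be the layer \eqref{prof}. By Lemma~\ref{l:shock}, the sequence \eqref{resc} concentrates on it.

Otherwise $v$ has vanishing mean oscillation at $P$. Along a subsequence, $v(P+r_j\,\cdot)$ converges in $\mathbf L^1(B_1)$ to a constant $k$. Lemma~\ref{l:unif} applies for every choice of $n_j\ge N_j$, so
\[
\sup_{n\ge N_j}\ \sup_{B_{r_j/2}(P)}|v_n-k|\to0 .
\]
Hence $v$ has the essential limit $k$ at $P$, and $v_n(P)\to k$. In particular $k$ does not depend on the radii. Let $\Lambda(P)$ have speed zero and the single constant profile $k$. By Lemma~\ref{l:unif} again, \eqref{resc} concentrates on $\Lambda(P)$.

\step3 We have shown that $(\e_n,v_n)$ generates a field of layers which depends only on $v$, $g$ and $\kappa$. At a.e.\ point the second case of Step 2 occurs, with $k=v(P)$. Theorem~\ref{th:crit}, with $a=1$, now proves (i).

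Applying (i) to the data $(u^\e,v^\e)(t)$ gives the semigroup property. For continuity, let a sequence of data $\mathbf d_j$ converge weakly$^*$ to $\mathbf d$, and fix a metric for this topology. Choose $\e_j\to0$ so that the viscous solution with datum $\mathbf d_j$ is within $1/j$ of $\mathcal S_t\mathbf d_j$ at time $t$. By (i) these solutions converge to $\mathcal S_t\mathbf d$, and so does $\mathcal S_t\mathbf d_j$. The $\mathbf L^1$ contraction holds for $\e>0$ and passes to weak limits.

Finally, (iii) follows from Lemma~\ref{l:comp}(ii). When $g''\ne0$, the bound on $v^\e_x$ is given by Oleinik's estimate.
\end{proof}

In particular, every discontinuity which has a traveling wave profile for \eqref{T} is a trajectory of the semigroup.

\section{The vanishing viscosity limit for polymer flooding}\label{s:P}

Let $S^\e$ and $B^\e$ be the potentials of $s$ and $b=sc+m(c)$:
\[
S_t+F=\e S_{xx},\qquad B_t+cF=\e B_{xx},\qquad\bar S(x)=\int_0^x\bar s,\qquad\bar B(x)=\int_0^x\bar b .
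\]
Both are precompact, as in Lemma~\ref{l:comp}(i). From \eqref{P} we obtain
\begin{equation}\label{ceq}
c_t+\frac{F-2\e s_x-\e m''(c)c_x}{s+m'(c)}\,c_x=\e c_{xx}.
\end{equation}
Thus each component of $c^\e$ satisfies \eqref{M}, and its total variation does not increase.

\subsection{The model without adsorption}

Recall that a function is \emph{regulated} if it has one-sided limits at every point.

\begin{theorem}\label{th:P0}
Assume \textbf{p0)}, with $\bar s$ measurable and $\bar c$ regulated. As $\e\to0$, the solutions of \eqref{P} satisfy $c^\e\to c$ a.e., and $s^\e(t)\rightharpoonup s(t)$ weakly$^*$ for every $t$. The limit is a weak solution of the inviscid system. If $\bar c\in\BV$ and $F$ is nowhere affine, then $s^\e\to s$ in $\Lloc$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We use the mass coordinate $y=S^\e(t,x)$, with inverse $x=X^\e(t,y)$. In these variables $X_y=1/s$, and
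\begin{equation}\label{lag}
X_t-X_y\,F(1/X_y,c)=\e X_y^{-2}X_{yy},\qquad c_t=\e(s^2c_y)_y .
\end{equation}
The first equation has the form \eqref{HJ}, and \textbf{f)} holds with $I=[1/s_1,1/s_0]$. The datum $c_0(y)$ of the second equation is regulated and independent of $\e$.

\step2 Fix $P=(t_0,y_0)$ with $t_0>0$, and let $c^\pm=c_0(y_0\pm)$. Define $\Lambda(P)$ by $\sigma=0$ and by chains of \emph{constant} profiles
\begin{equation}\label{const}
\pv_i=c^-+\frac{i}{N+1}(c^+-c^-),\qquad i=1,\dots,N,\qquad\frac{|c^+-c^-|}{N+1}\le\eta .
\end{equation}
In the variable $z=(y-y_0)/\sqrt\e$, the second equation in \eqref{lag} reads $c_t=(s^2c_z)_z$. We regard it as a linear equation with coefficient in $[s_0^2,s_1^2]$. Its fundamental solution has Gaussian bounds \cite{Aronson}, and its bounded solutions are H\"older continuous for $t\ge t_0/2$ \cite{Nash}. The constants do not depend on $\e$.

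Let $\Theta^\e(t,z)$ be the solution whose datum is the Heaviside function. It is nondecreasing in $z$. By linearity and the Gaussian bound,
\[
\lim_{r\to0}\ \limsup_{\e\to0}\ \sup_{B_r(P)}\bigl|c^\e-c^--(c^+-c^-)\Theta^\e(t,z)\bigr|=0 .
\]
By the H\"older estimate, $\Theta^\e(t,z)$ can be replaced here with $\Theta^\e(t_0,z)$.

Choose $z_i$ with $\Theta^\e(t_0,z_i)=i/(N+1)$. The same two estimates give $|z_i|\le C$ and $z_{i+1}-z_i\ge1/C$, where $C$ depends on $N$ and $t_0$. After rescaling by $r$, take the constant curves $Y_i=\sqrt\e\,z_i/r$. They tend to zero if $\e$ is small enough compared with $r$. Their distances, divided by the rescaled viscosity $\e/r$, are at least $1/(C\sqrt\e)$. Monotonicity of $\Theta^\e$ gives \eqref{near}. Hence every sequence $(\e_n,c^{\e_n})$ generates the field \eqref{const}.

\step3 By Theorem~\ref{th:crit}, $X^\e\to X$ locally uniformly, and $X$ satisfies the inviscid equation a.e. The inverses $S^\e$ converge to the inverse $S$. In the original variables, $c^\e\to c=c_0(S)$ a.e., and $S_t+F(S_x,c)=0$ a.e. Therefore $F(s^\e,c^\e)\rightharpoonup-S_t=F(s,c)$, and we can pass to the limit in both equations of \eqref{P}. The last statement follows from \eqref{ceq} and Lemma~\ref{l:comp}(ii).
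\end{proof}

\subsection{The model with adsorption}

Assume now \textbf{p1)} and $\bar c\in\BV(\R)$. The inner structure of a concentration shock depends on $s^\e$, so we do not try to identify it. We use instead the monotonicity of $F$ in $c$.

Formally, in the coordinates $(x,y)=(x,S)$ the concentration solves a scalar equation \cite{PBS}. Its integrated form is $\Psi_x-m(\Psi_y)=0$, on the domain $D=\{y<\bar S(x)\}$. We solve it by the Hopf--Lax formula
\begin{equation}\label{HL}
\Psi(x,y)=\min_{z<x}\bigl\{\bar B(z)+\Phi(x-z,\,y-\bar S(z))\bigr\},\qquad
\Phi(\alpha,\beta)=\max_{0\le k\le1}\{m(k)\alpha+k\beta\}.
\end{equation}
For $\alpha>0$ the maximizer $k$ is unique, and $\nabla\Phi=(m(k),k)$ is locally Lipschitz. The $z$-derivative of the expression being minimized is
\begin{equation}\label{der}
\bar s(z)(\bar c(z)-k)+m(\bar c(z))-m(k),
\end{equation}
which has the sign of $\bar c(z)-k$. It is $\le0$ where $k=1$ and $\ge0$ where $k=0$. The minimum may therefore be restricted to the compact interval of those $z$ for which
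\begin{equation}\label{char}
y=\bar S(z)-m'(k)(x-z)\qquad\text{for some }k\in[0,1].
\end{equation}

For such a minimizer, we call the segment from $(z,\bar S(z))$ to $(x,y)$ a \emph{characteristic}, with \emph{foot} $z$ and \emph{value} $k$. Let $Z(x,y)$ be the convex hull of the values of the characteristics ending at $(x,y)$. On $\partial D$, let $Z(x,\bar S(x))$ be the interval with endpoints $\bar c(x\pm)$.

\begin{lemma}\label{l:HL}
\begin{itemize}
\item[(i)] $\Psi$ is Lipschitz on $\overline D$, with $\Psi(x,\bar S(x))=\bar B(x)$. It is a viscosity solution of $\Psi_x-m(\Psi_y)=0$ in $D$, and $\Psi_y\in Z$ a.e.
\item[(ii)] Every characteristic satisfies $\bar c(z-)\le k\le\bar c(z+)$. Characteristics with different values can meet in $D$ only at a common endpoint.
\item[(iii)] $Z$ has closed graph. Along the graph of a nondecreasing function contained in $\overline D$, it is single valued outside a countable set.
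\end{itemize}
\end{lemma}

\begin{proof}
Locally in $D$, $\Psi$ is the minimum of a compact family of $\mathbf C^{1,1}$ solutions. It is thus semiconcave, and its superdifferential is the convex hull of the vectors $(m(k),k)$ given by the minimizers. Since $m$ is concave, $\Psi$ is a viscosity solution with bounded gradient. By \eqref{char}, $z\to x$ at the boundary. This proves (i).

The first part of (ii) follows from \eqref{der}. The function $\Phi$ is homogeneous and subadditive, and subadditivity is strict for vectors with different maximizers. Hence an initial part of a characteristic is the only characteristic ending at its endpoint. This gives the second part of (ii).

The graph of $Z$ is closed in $D$ by continuity of \eqref{HL}, and at the boundary by (ii). If $Z$ is multivalued at a point of $D$, the feet of its extreme characteristics bound a nontrivial interval. By (ii), two such intervals can overlap only if one point lies in the region enclosed by the characteristics of the other. It then lies strictly above and to the left of the other point. This cannot happen on a nondecreasing graph. Since $\bar c$ has countably many jumps, (iii) follows.
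\end{proof}

In the next two lemmas, $(S,B)$ is the locally uniform limit of the potentials $(S_n,B_n)$ along a sequence $\e_n\to0$. Since $F\ge0$, comparison with the heat equation gives $S_n\le\bar S+C\sqrt{\e_nt}$. Moreover $S_t\le0$ and $0\le S_x\le1$.

\begin{lemma}\label{l:surface}
$B(t,x)=\Psi(x,S(t,x))$ for all $t,x$.
\end{lemma}

\begin{proof}
Fix $T,h,\alpha>0$ and $M>1/m'(1)$, and let $\chi=\alpha(\sqrt{1+x^2}+Mt)$. Maximize
\[
B_n(t,x)-\Psi(x',y')-\frac{|x-x'|^2+|S_n(t,x)-h-y'|^2}{2\nu}-\chi(t,x)
\]
over $t\in[0,T]$, $x\in\R$ and $(x',y')\in\overline D$. If $\nu$ is small compared with $h$ and $n$ is large, the maximum point has $(x',y')\in D$. The vector $(q,p)=(x-x',S_n-h-y')/\nu$ is a subgradient of $\Psi$ there. Hence $p\in[0,1]$ and $q\ge m(p)$.

Suppose that the maximum has $t>0$. The vanishing of the $x$-derivative gives
\[
s(c-p)+m(c)-m(p)\ge\chi_x\ge-\alpha,
\]
so that $c-p\ge-\alpha/m'(1)$. The conditions on the $t$-derivative and on the second $x$-derivative give
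\[
\alpha M\le-F\,(c-p)+\e_n(2/\nu+\alpha)\le\alpha/m'(1)+\e_n(2/\nu+\alpha).
\]
This is false for large $n$, so the maximum is attained at $t=0$. Letting $n\to\infty$ and then $\nu,h,\alpha\to0$, we get $B\le\Psi(x,S)$. The opposite inequality is proved in the same way, using minima and supergradients.
\end{proof}

\begin{lemma}\label{l:c}
If $P_n\to P=(t_0,x_0)$ with $t_0>0$, then every limit point of $c_n(P_n)$ belongs to $Z(x_0,S(P))$.
\end{lemma}

\begin{proof}
Let $y_0=S(P)$, and suppose that $c_n(P_n)>k'>k>\max Z(x_0,y_0)$. Lower bounds are treated symmetrically. Choose $r$ so that $\max Z<k$ on the part of $\overline D$ within distance $10r$ of $(x_0,y_0)$. There $\Psi-ky-m(k)x$ is nonincreasing in both variables.

We apply Lemma~\ref{l:spike} to $c_n$ at the level $k'$, with top center $P_n$. The bottom time $t_1$ is chosen as follows. If $\bar S(x_0)>y_0+r$, take $t_1\in\,]0,t_0[$ with $S(t_1,x_0)=y_0+r$.

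Otherwise $\bar c<k$ for $|x-x_0|<3r$. We then take $t_1>0$, depending on $n$, so small that $c_n(t_1,x)<k'$ for $|x-x_0|\le2r$. This is possible because $b_n-ks_n-m(k)$ differs from the heat flow of its initial value by $O(\sqrt{t/\e_n})$. In this case $Q_n$ must lie on a lateral side.

In both cases a limit point $Q$ of $Q_n$ satisfies $(x,S)(Q)\ne(x_0,y_0)$. For $p\in\,]k,k'[$ consider $E=B_n-pS_n-m(p)x$. Then
\[
E_x=s(c-p)+m(c)-m(p),\qquad E_t=\e_nE_{xx}-F\,(c-p).
\]
Thus $E$ satisfies \eqref{M}, and $E_x>0$ on $\{c_n>k'\}$. By Lemma~\ref{l:surface}, its limit $\bar E$ has $\bar E_x\le m(k)-m(p)<0$ on the rectangle. Lemma~\ref{l:spike} gives
\[
\Delta B-p\,\Delta S-m(p)\,\Delta x=0\qquad\text{for all }p\in\,]k,k'[,
\]
where $\Delta$ denotes the increment from $Q$ to $P$. Since $m''<0$, we get $\Delta x=\Delta S=0$, a contradiction.
\end{proof}

\begin{theorem}\label{th:P1}
Assume \textbf{p1)}, with $\bar s:\R\to[0,1]$ measurable and $\bar c\in\BV(\R;[0,1])$. As $\e\to0$, the solutions of \eqref{P} satisfy $c^\e\to c$ a.e., and $s^\e(t)\rightharpoonup s(t)$ weakly$^*$ for every $t$. The limit is a weak solution of the inviscid system. If $F$ is nowhere affine, then $s^\e\to s$ in $\Lloc$.
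\end{theorem}

\begin{proof}
\textbf{Step 1.} Since $F_c\le0$, Lemma~\ref{l:c} shows that every limit $S$ satisfies
\begin{equation}\label{ishii}
S_t+F\bigl(S_x,\max Z(x,S)\bigr)\le0,\qquad S_t+F\bigl(S_x,\min Z(x,S)\bigr)\ge0
\end{equation}
in the viscosity sense. By Lemma~\ref{l:HL}(iii), $Z(x,S(t,x))$ is a single point $c(t,x)$ for a.e.\ $(t,x)$. Hence $c_n\to c$ a.e., and $S_t+F(S_x,c)=0$ a.e. As in Theorem~\ref{th:P0}, the limit is a weak solution, and Lemma~\ref{l:comp}(ii) gives the strong convergence. It remains to prove that any two limits $S_1,S_2$ coincide.

\step2 Fix $\eta>0$ and put $\mu=e^{2L\eta}$. Let $x_1<\dots<x_N$ be the points where $\bar c$ jumps by more than $\eta$, and let $x_0=-\infty$, $x_{N+1}=+\infty$. For $z,z'$ in the same interval $]x_i,x_{i+1}[$ we have
\begin{equation}\label{osc}
|\bar c(z\pm)-\bar c(z'\pm)|\le2\eta+C_\eta|z-z'|,
\end{equation}
for all choices of signs. We prove by induction on $i$ that
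\begin{equation}\label{ind}
S_2(\mu t,x)\le S_1(t,x)\qquad\text{for }t\ge0,\ x\le x_i .
\end{equation}
For $i=0$ there is nothing to prove. Assume \eqref{ind}, fix $h>0$, and set $\widetilde S(t,x)=S_2(\mu(t+h),x)$. Since the limits are nonincreasing in time, $\widetilde S\le S_1$ for $t=0$ and for $x=x_i$.

\step3 Let $x_i<x<x_{i+1}$, and suppose that $y_1=S_1(t,x)<y_2=\widetilde S(t,x)$. Put $k_1=\min Z(x,y_1)$ and $k_2=\max Z(x,y_2)$. We claim that
\begin{equation}\label{oneside}
k_2-k_1\le2\eta+M(y_2-y_1),
\end{equation}
where $M$ does not depend on $(t,x)$.

We may assume that $k_2>k_1$. Let $z_1,z_2$ be the feet of the corresponding characteristics, with $z_2=x$ if $y_2=\bar S(x)$. By Lemma~\ref{l:HL}(ii), $z_1\le z_2$. From \eqref{char} we obtain, for a constant $\gamma>0$,
\begin{align}
y_2-y_1&=\bar S(z_2)-\bar S(z_1)+m'(k_2)(z_2-z_1)+\bigl(m'(k_1)-m'(k_2)\bigr)(x-z_1)\notag\\
&\ge\gamma(z_2-z_1)+\gamma(k_2-k_1)(x-z_1).\label{gap}
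\end{align}
If $z_1>x_i$, then \eqref{oneside} follows from \eqref{osc}, \eqref{gap} and Lemma~\ref{l:HL}(ii).

If $z_1\le x_i$, then $S_1(t,x_i)\le y_1<\bar S(x_i)$. Hence $t>t^*$, where $t^*$ is the last time at which $S_1(\cdot,x_i)=\bar S(x_i)$. By the inductive hypothesis,
\[
\widetilde S(t,x_i)\le S_1(t^*+h,x_i)=\bar S(x_i)-\delta,
\]
with $\delta>0$ independent of $(t,x)$. Therefore
\[
\bar S(x_i)-(x_i-z_1)-m'(0)(x-z_1)\le y_1<y_2\le\bar S(x_i)-\delta+(x-x_i).
\]
This gives $x-z_1\ge\delta/(1+m'(0))$, and \eqref{oneside} follows from \eqref{gap}.

Since $-LF\le F_c\le0$ and $F\le1$, the estimate \eqref{oneside} implies
\begin{equation}\label{Fcomp}
F(p,k_1)\le\mu F(p,k_2)+\mu LM(y_2-y_1)\qquad\text{for all }p\in[0,1].
\end{equation}

\step4 Suppose that $\widetilde S>S_1$ somewhere in $[0,T[\,\times\,]x_i,x_{i+1}[$. Let $M'=\mu LM$ and $\lambda=\max F_s$, and define
\[
\chi=\alpha\Bigl(\sqrt{1+x^2}+\lambda t+\frac1{T-t}+\frac1{x_{i+1}-x}\Bigr),
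\]
omitting the last term if $i=N$. For small $\alpha>0$, the function $e^{-M't}(\widetilde S-S_1)-\chi$ has a positive interior maximum. At that point, Lemma~\ref{l:doubling} and \eqref{ishii} give
\[
M'(y_2-y_1)+e^{M't}\chi_t+\mu F(p_2,k_2)-F(p_1,k_1)\le0,\qquad p_2-p_1=e^{M't}\chi_x\ge-\alpha e^{M't}.
\]
Using \eqref{Fcomp} and $0\le F_s\le\lambda$, we obtain $\chi_t\le\alpha\lambda$, which is false.

Hence $\widetilde S\le S_1$ on the strip. Letting $h\to0$ completes the induction. Letting $\eta\to0$ gives $S_2\le S_1$, and by symmetry $S_1=S_2$.
\end{proof}

\section{Examples and concluding remarks}\label{s:ex}

\begin{example}\label{ex}
The limit in Theorem~\ref{th:T} can differ from the partially viscous limit of \cite{BGS}. Take
\[
g(v)=v^2/2,\qquad f(v,u)=v^2u(1-u),\qquad\bar v=-\sign x,\qquad\bar u=1/2 .
\]
For $\kappa=0$ one has $v^2\equiv1$, so $u^\e\equiv1/2$.

For $\kappa>0$ the layer at $x=0$ consists of the profile $\pv(\xi)=-\tanh(\xi/2\kappa)$. Consider the pair $p^\pm=\frac12\mp h$, at level $J=\frac14-h^2$. Let $\omega$ equal $p^\pm$ for $\pm\xi\ge\kappa$ and be affine in between. Its flux is $\pv^2J\le J$ for $|\xi|>\kappa$. For $|\xi|<\kappa$ it is at most $\frac1{16}+h/\kappa$, which is less than $J$ for small $h>0$. After mollifying $\omega$, we see that the pair is lower.

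The potential of the constant $1/2$ is $W=x/2-t/4$, and $W+t/4-\ell=h|x|$ has a minimum at $x=0$. Admissibility would require $J\ge1/4$, which is false. Thus $u\equiv1/2$ is not the limit for any $\kappa>0$.
\end{example}

Guerra and Shen \cite[Sections 1 and 6]{GS} discuss the double limit in which a discontinuous flux is mollified at scale $\delta$ while a viscosity $\e$ is added. They suggest that the regime $\e\ll\delta$ selects the adapted entropy solutions of \cite{AP}, and leave the general analysis open. For the fluxes of \cite{AP}, mollification was used to construct these solutions in \cite{CEK}. Our criterion applies to fluxes of any shape.

\begin{corollary}
Assume \textbf{f)}. Let $v=v(x)$ be regulated with values in $K$, and let $v^\delta=v*\rho_\delta$, where $\rho\ge0$ is a standard mollifier. Let $\e,\delta\to0$ with $\delta/\e\to\kappa\in\,]0,\infty]$. Then, for any datum with values in $I$, the solutions of $u_t+f(v^\delta,u)_x=\e u_{xx}$ converge weakly$^*$ to a weak solution $u$. For $\kappa=\infty$ the limit does not depend on $\rho$.

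If $\kappa=\infty$, $v\in\BV$ and $f$ is nowhere affine, then
\[
|u-k(v)|_t+\bigl[\sign(u-k(v))\bigl(f(v,u)-f(v,k(v))\bigr)\bigr]_x\le0
\]
for every continuous map $k:K\to I$ such that $f(\cdot,k(\cdot))$ is constant.
\end{corollary}

\begin{proof}
For $\kappa<\infty$ the coefficients generate layers with the single profile $\pv(\xi)=v^-+(v^+-v^-)\int_{-\infty}^{\xi/\kappa}\rho$. For $\kappa=\infty$ they generate the layers \eqref{const}, as in Theorem~\ref{th:P0}, with $\delta$ in place of $\sqrt\e$. Theorem~\ref{th:crit} gives the first two statements.

For fixed $\delta$, the potential of the steady state $k(v^\delta)$ is a classical solution of the inviscid Hamilton--Jacobi equation. It is therefore the viscous limit for its own datum. By a diagonal argument, $k(v)$ is the limit for its own datum when $\kappa=\infty$. By Lemma~\ref{l:comp}(ii) the convergence is strong. Hence Kato's inequality for two viscous solutions passes to the limit.
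\end{proof}

Several questions remain open. Our proofs use compactness and give no rate of convergence. Strong convergence of $u^\e$ or $s^\e$ is obtained only under the hypotheses of Lemma~\ref{l:comp}(ii). For affine $g$ and regulated $\bar v$, the proof of Theorem~\ref{th:P0} applies to \eqref{T} in a moving frame, but fluxes $g$ with both affine and curved parts are not covered. Finally, for nonlinear adsorption and a fractional flow which is not monotone in $c$, the inner structure of the concentration shocks should affect the limit. That case seems to require an analogue of Lemma~\ref{l:flux} for the coupled system.

\end{document}
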